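# Fat intervals and long isometric cycles are the only obstructions to a small hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $\delta$-hyperbolic if, for any four vertices, the two largest of the three sums of opposite distances differ by at most $2\delta$. In Helly graphs, the hyperbolicity is governed by the thinness of intervals. Odd cycles show that this fails in general. We prove that they are the only other obstruction: the hyperbolicity of an arbitrary graph is bounded by a function of its interval thinness and the length of its longest isometric odd cycle. This strengthens Papasoglu's thin bigon theorem. Under Papasoglu's own hypothesis, we lower the known bound from doubly to singly exponential. We also prove the conjecture of Dragan, Ducoffe, Habib and Viennot that graphs with a bow metric are hyperbolic.

## 1 Introduction

The hyperbolicity $hb(G)$ of a graph $G$, introduced by Gromov [14], measures how far the metric of $G$ is from that of a tree. The radius, the diameter, coverings by balls and $p$-centers can all be approximated efficiently with an additive error that depends only on $hb(G)$ [6, 7, 12]. One would therefore like to know what a graph must contain when its hyperbolicity is large.

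For the treewidth, the corresponding question is answered by the grid minor theorem [20]. Dragan and Guarnera [11] asked for an analogous result on hyperbolicity and obtained one for Helly graphs. They showed that a Helly graph satisfies $\tau(G)\le 2hb(G)\le\tau(G)+1$, where $\tau(G)$ is the thinness of its intervals, and that three isometric subgraphs of the King-grid are the only obstructions. For an arbitrary graph $G$, their theorem finds an obstruction in the injective hull of $G$, which can be exponentially larger than $G$ [15]. They also observed that $\tau(G)$ alone cannot suffice, since an odd cycle has $\tau=0$ and large hyperbolicity.

We show that these two phenomena account for everything, in every graph, and that the obstruction can be found in $G$ itself.

**Theorem 1.** *There is an absolute constant $c$ such that, for every integer $k\ge1$, every graph $G$ with $hb(G)>2^{2^{ck}}$ contains*

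- *an isometric odd cycle of length greater than $k$, or*
- *two shortest paths $P,Q$ with the same ends such that $d(P(t),Q(t))>k$ for some $t$.*

Conversely, either structure forces $hb(G)>k/4-1$. Neither can be left out, as odd cycles and square grids show. No bound on the degrees is assumed. Theorem 3 gives a more precise bound, quadratic in the length of the cycles.

The closest earlier result is due to Papasoglu [19]: a graph is hyperbolic if all its geodesic bigons are thin. There it is essential that a bigon may end in the middle of an edge. Thus one must control every pair of shortest paths that start at a common vertex and have *equal or adjacent* last vertices. Let $\beta(G)$ be the largest value of $d(P(t),Q(t))$ over such pairs. Theorem 1 says that, among the pairs of equal length with adjacent last vertices, only those forming an isometric cycle need to be examined. It contains Papasoglu's theorem, because $\tau(G)\le\beta(G)$ and isometric odd cycles have length at most $2\beta(G)+3$.

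The bound obtained from Papasoglu's proof is doubly exponential in $\beta(G)$ (see [9]). We improve it to $2^{O(\beta(G)+1)}$ in Theorem 2, and show that no subquadratic bound is possible. We do not determine the true order of growth in either theorem.

Previously, obstructions were known for small values of the hyperbolicity or for special classes. The $\frac12$-hyperbolic graphs were characterized by Bandelt and Chepoi [2] and by Coudert and Ducoffe [8], after work on chordal and bridged graphs [4, 18]. In weakly modular graphs, the hyperbolicity is controlled by metric triangles and isometric square grids [5]. Excluding long induced cycles bounds the hyperbolicity [21], but is not necessary. Excluding long cycles that are embedded with bounded distortion is necessary and sufficient [17]. Excluding only long *isometric* cycles gives the shortcut graphs of Hoda [16], which include square grids.

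Dragan and Ducoffe [9] proved that $\alpha_i$-metric graphs are hyperbolic and introduced the more general $(\lambda,\mu)$-bow metrics. Dragan, Ducoffe, Habib and Viennot [10] conjectured that every graph with a bow metric is hyperbolic, and verified this for several classes. We prove the conjecture, with a polynomial bound, in Theorem 4.

The proof of Theorem 1 compares two estimates of an area. If intervals are thin, then a shortest path has only boundedly many vertices at a moderate distance from another one (Section 3). We use this to shrink any bigon of length $n$ while sweeping an area of only $n(\log\log n)^{O(1)}$, apart from the contribution of an isometric cycle. On the other hand, a bigon whose sides stay apart encloses an area of order at least $n\log n$ (Section 4).

Several ingredients have earlier sources. Lemma 1 follows the usual proof of the Morse lemma [3]. The comparison of an early and a late crossing in Lemma 2 goes back to Papasoglu [19]. Lemma 4 extends an argument known for graphs with unique shortest paths [13]. The hierarchy in Lemma 5 is modeled on data structures for range queries [1, 22].

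## 2 Preliminaries

All graphs are connected, undirected and unweighted. They may be infinite, in which case maxima are read as suprema. A *geodesic* is a shortest path, and $[x,y]$ denotes any geodesic from $x$ to $y$. We write $|P|$ for the length of $P$, $P(t)$ for its vertex at distance $t$ from the start, and $d(v,P)$ for the distance from $v$ to the nearest vertex of $P$. Logarithms are binary, and the constants in $O(\cdot)$ are absolute.

The *interval* $I(x,y)$ is the union of all geodesics from $x$ to $y$. The *interval thinness* $\tau(G)$ is the maximum of $d(P(t),Q(t))$ over all $t$ and all geodesics $P,Q$ with the same first vertex and the same last vertex. A cycle is *isometric* if distances in it are the same as in $G$. Let $\ell(G)$ be the maximum length of an isometric odd cycle, or $0$ if there is none.

The *Gromov product* is $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. The four-point condition with constant $\delta$ is equivalent to
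$$(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta\quad\text{for all }w,x,y,z,$$
and $hb(G)$ is the least such $\delta$. It is well known that $hb(G)\ge\tau(G)/2$ and $hb(G)\ge\ell(G)/4-1$.

All our upper bounds go through the following criterion.

**Lemma 1.** *Let $\Lambda,r\ge1$. Suppose that, for all geodesics $P=[x,y]$ and $Q=[x,z]$, every vertex $p$ of $P$ with $d(p,y)>\Lambda\, d(y,z)$ satisfies $d(p,Q)\le r$. Then $hb(G)=O(\Lambda r)$.*

*Proof.* Put $D_0=400\Lambda r$.

*Step 1. Let $p$ lie on a geodesic $[x,y]$. If a walk $W$ from $y$ to $x$ has length at most $20D$ and $d(p,W)\ge D$, then $D\le D_0$.*

Suppose that $D>D_0$, and let $m=\lfloor D/(4\Lambda)\rfloor\ge D/(8\Lambda)$. Choose vertices $y=y_0,\dots,y_k=x$ of $W$ with $d(y_i,y_{i+1})\le m$ and $k\le161\Lambda$. Then $kr<D/2$. Let $Q_0$ be the given geodesic, and let $Q_i=[x,y_i]$.

By induction, $Q_i$ has a vertex $p_i$ with $d(p,p_i)\le ir$. Indeed, such a vertex satisfies $d(p_i,y_i)>D/2>\Lambda m$, so it is within distance $r$ of $Q_{i+1}$. But $p_k=x$ lies on $W$, a contradiction.

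*Step 2. Call a walk* taut *if each of its subwalks is at most three times as long as the distance between its ends. Every vertex of a taut walk $W$ is within distance $M=7D_0+3$ of any geodesic $P$ with the same ends.*

Choose $p\in P$ maximizing $D=d(p,W)$. Let $x',y'$ be the vertices of $P$ at distance $2D$ from $p$ on either side, taking an end of $P$ if it comes first. Let $x'',y''$ be nearest vertices of $W$ to $x',y'$. Go from $y'$ to $y''$ by a geodesic, then along $W$ to $x''$, and then by a geodesic to $x'$. This walk has length at most $D+18D+D$ and stays at distance at least $D$ from $p$. Hence $D\le D_0$ by Step 1.

A vertex $w$ splits $W$ into an initial part $W_1$ and a final part $W_2$. The last vertex of $P$ within distance $D_0$ of $W_1$ is within distance $D_0+1$ of $W_2$. So $w$ lies on a subwalk of length at most $3(2D_0+1)$ with an end within distance $D_0$ of $P$. This gives $d(w,P)\le M$.

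*Step 3.* Consider a geodesic triangle with corners $x,y,z$, and let $q$ be a vertex of $[x,y]$ nearest to $z$. The walk $[x,q]\cup[q,z]$ is taut: for $u\in[x,q]$ and $v\in[q,z]$ we have $d(v,q)\le d(v,u)$, so $d(u,q)+d(q,v)\le3d(u,v)$. The same holds with $y$ in place of $x$. By Step 2, each vertex of $[x,y]$ is within distance $M$ of the union of the other two sides.

Consequently, for any $w$, the geodesic $[x,y]$ has equal or adjacent vertices within distance $M$ of $[w,x]$ and of $[w,y]$, respectively. The triangle inequality then gives
$$(x|y)_w\le d(w,[x,y])\le(x|y)_w+2M+\tfrac12 .$$
Since also $d(w,[x,y])\ge\min\{d(w,[x,z]),d(w,[z,y])\}-M$, we obtain $hb(G)\le3M+\frac12$. ∎

## 3 Thinness of bigons governs the hyperbolicity up to a single exponential

In this section and the next, we fix an integer $\tau\ge\max\{1,\tau(G)\}$ and put
$$F=2^{14\tau}.$$
A vertex is *near* a set if it is within distance $\tau$ of it, and *far* from it otherwise.

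The first lemma needs only the thinness of intervals. Its bound does not depend on the lengths of the paths.

**Lemma 2.** *Let $P,Q$ be any two geodesics, and let $K>\tau$ be an integer. At most $2^{7K}$ vertices $v$ of $P$ satisfy $\tau<d(v,Q)\le K$. In particular, at most $F$ vertices of $P$ satisfy $\tau<d(v,Q)\le2\tau$.*

*Proof.* Keep every $(4K+1)$-th such vertex along $P$. We obtain vertices $p_i=P(t_i)$, $1\le i\le N$, with $t_{i+1}-t_i>4K$. Choose $q_i=Q(s_i)$ with $d(p_i,q_i)\le K$.

For $i<j$, the numbers $|s_j-s_i|$ and $t_j-t_i$ differ by at most $2K$. It follows that $s_{i+1}$ lies strictly between $s_i$ and $s_{i+2}$. Otherwise
$$|s_{i+2}-s_i|\le\max\{t_{i+1}-t_i,\ t_{i+2}-t_{i+1}\}+2K<t_{i+2}-t_i-2K,$$
which is impossible. Reversing $Q$ if necessary, we may assume that the $s_i$ increase.

For $i\le j$, define the integer
$$c(i,j)=d(p_i,q_j)+t_i-s_j .$$
If $i\le i'\le j'\le j$, then $c(i',j')\ge c(i,j)$. Equality holds exactly when the following walk is a geodesic: follow $P$ from $p_i$ to $p_{i'}$, take a geodesic to $q_{j'}$, and follow $Q$ to $q_j$. Moreover, $d(p_i,q_j)\ge t_j-t_i-K$. Hence, for $i\le m\le j$,
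$$c(m,m)-c(i,j)\le2K+(s_j-s_m)-(t_j-t_m)\le4K. \tag{1}$$

We claim that, for $i<m<j$, at least one of $c(i,m-1)$ and $c(m+1,j)$ exceeds $c(i,j)$. Suppose not. Then there are two geodesics from $p_i$ to $q_j$, one following $Q$ from $q_{m-1}$ onward, and the other following $P$ as far as $p_{m+1}$. We have
$$d(p_i,q_{m-1})\le t_{m-1}-t_i+K<t_m-t_i .$$
So the vertex at distance $t_m-t_i$ from $p_i$ lies on $Q$ in the first geodesic, and it is $p_m$ in the second. Thinness of $I(p_i,q_j)$ gives $d(p_m,Q)\le\tau$, a contradiction.

Start with a block of $2^{h+1}-1$ consecutive indices. Repeatedly delete the middle index and keep a half on which $c$ is larger. After $h$ rounds, a single index remains and $c$ has increased by at least $h$. By (1), $h\le4K$, so $N<2^{4K+2}$. The number of vertices in the statement is therefore at most $(4K+1)2^{4K+2}\le2^{7K}$, as $K\ge2$. ∎

Let $\varphi(P,Q)$ be the number of vertices of $P$ that are far from $Q$. Lemma 2 makes this quantity almost subadditive.

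**Lemma 3.** *Suppose that $\varphi(P,Q)\le E$ for all geodesics $P,Q$ with the same first vertex and adjacent last vertices. Then $hb(G)=O\big(\tau(\tau E+F)^2\big)$.*

*Proof.* For any three geodesics,
$$\varphi(P,R)\le\varphi(P,Q)+(2\tau+1)\,\varphi(Q,R)+F. \tag{2}$$
Indeed, let $p\in P$ be far from $R$. Then $p$ is far from $Q$, or it is near a vertex of $Q$ that is far from $R$, or $\tau<d(p,R)\le2\tau$. Each vertex of $Q$ is near at most $2\tau+1$ vertices of $P$, and the last case is counted by Lemma 2.

Put $\Lambda=(2\tau+1)E+F$, and let $P=[x,y]$ and $Q=[x,z]$. Moving the last vertex from $y$ to $z$ one edge at a time and applying (2), we get
$$\varphi(P,Q)\le\Lambda\,d(y,z). \tag{3}$$
For $y=z$, this holds by the thinness of intervals.

Let $p\in P$ with $d(p,y)>\Lambda\, d(y,z)$. By (3), some vertex $p'$ of $P$ between $p$ and $y$ is near a vertex $q'$ of $Q$. Apply (3) to the initial parts of $P$ and $Q$ ending at $p'$ and $q'$. At most $\Lambda\tau$ vertices of $P$ before $p'$ are far from $Q$, so $d(p,Q)\le\Lambda\tau+\tau$. Lemma 1 now applies with $r=2\Lambda\tau$. ∎

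**Theorem 2.** *Every graph satisfies $hb(G)\le2^{O(\beta(G)+1)}$.*

*Proof.* Take $\tau=\max\{1,\beta(G)\}$. Then Lemma 3 applies with $E=0$. ∎

In a bipartite graph, adjacent vertices never have the same distance from a third vertex. Hence $\beta(G)=\tau(G)$, and we obtain the following.

**Corollary 1.** *Every bipartite graph satisfies $hb(G)\le2^{O(\tau(G)+1)}$.*

The linear relation that holds for Helly graphs does not extend to all graphs.

**Proposition 1.** *For every integer $R\ge1$, there is a finite graph with $\beta(G)=O(\sqrt R)$ and $hb(G)\ge(\sqrt2-1)R-2$.*

*Proof.* Take as vertices the points of $[0,R]^2$ whose coordinates are multiples of $1/(100R)$. Join two points if their Euclidean distance is at most $1$. Dividing a segment $uv$ into $\lceil\|u-v\|\rceil+1$ equal parts and rounding to vertices shows that
$$\|u-v\|\le d(u,v)\le\|u-v\|+2 .$$
The four corners of the square give the bound on $hb(G)$.

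Let $P=[x,y]$ and $Q=[x,z]$ with $d(y,z)\le1$. Both $v=P(t)$ and $v=Q(t)$ satisfy $\|x-v\|+\|v-y\|\le\|x-y\|+4$, so they lie within $O(\sqrt R)$ of the segment $xy$. Both also satisfy $t-2\le\|x-v\|\le t$. Hence they are at distance $O(\sqrt R)$ from each other. ∎

## 4 Two obstructions suffice in every graph

We now assume only that $\tau$ and $\ell=\ell(G)$ are finite. Our task is to establish the hypothesis of Lemma 3.

An *even bigon* of size $n$ is a closed walk formed by two geodesics of length $n$ with the same ends. An *odd bigon* of size $n\ge1$ is a closed walk $v_0,v_1,\dots,v_{2n},v_0$ with $d(v_0,v_n)=d(v_0,v_{n+1})=n$. It consists of two geodesics from $v_0$ and one further edge. Two geodesics with one common end and adjacent other ends always form an even or an odd bigon together with the connecting edge.

Closed walks are added modulo $2$, as collections of edges. A *cell* is a closed walk of length at most $2\tau+2$. The even bigon formed by $R$ and $R'$ is a sum of $|R|$ cells, each passing through a vertex of $R$. To see this, join $R(t)$ to $R'(t)$ by a geodesic for every $t$.

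We first show that every odd bigon can be shrunk to an isometric cycle in linearly many small steps.

**Lemma 4.** *For every odd bigon $Z$ of size at most $N$, there are odd bigons $Z=Z_0,Z_1,\dots,Z_N$ such that*

1. *$Z_N$ is an isometric cycle;*
2. *every vertex of $Z_j$ is near $Z_{j+1}$;*
3. *$Z_j+Z_{j+1}$ is a sum of cells, each passing through a vertex of $Z_j$.*

*Proof.* It suffices to show that an odd bigon of size $n$ that is not an isometric cycle has a successor of size $n-1$ satisfying (2) and (3). Once an isometric cycle is reached, we repeat it.

Read the indices of $v_0,\dots,v_{2n}$ modulo $2n+1$. Call $i$ *good* if $d(v_i,v_{i+n})=d(v_i,v_{i-n})=n$. The index $0$ is good. If all indices were good, every arc of length $n$ would be a geodesic, and the walk would be an isometric cycle. Since $n$ is coprime to $2n+1$, there is a good index $i$ such that $i+n$ is not good. After renumbering, $i=0$.

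We have $d(v_n,v_0)=n$, so $d(v_n,v_{2n})<n$. As $v_{2n}$ is adjacent to $v_0$, this distance equals $n-1$. In particular $n\ge2$, since $v_1$ and $v_2$ are distinct. Let $R=[v_{2n},v_n]$.

The edge $v_0v_{2n}$ followed by $R$ is a geodesic from $v_0$ to $v_n$. Substitute it for $v_0,\dots,v_n$, and delete the two consecutive traversals of the edge $v_0v_{2n}$. What remains consists of $R$, the geodesic $v_{2n},v_{2n-1},\dots,v_{n+1}$, and the edge $v_nv_{n+1}$. This is an odd bigon of size $n-1$.

The substitution exchanged two geodesics with the same ends, and $v_0$ is adjacent to $v_{2n}$. This gives (2) and (3). ∎

The walks $Z_j$ can have a quadratic number of vertices in total. The next lemma shows that they nevertheless sweep an almost linear area.

**Lemma 5.** *Let $N\ge2$, let $Z_0,\dots,Z_N$ be as in Lemma 4, and put $L=1+\lceil\log\log N\rceil$. There is a set $X$ of at most $8FNL$ vertices such that every vertex of every $Z_j$ is within distance $2\tau L$ of $X\cup Z_N$.*

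*Proof.* Put $Z_j=Z_N$ for $j>N$. Let $w_0=1$, $w_1=2$, and $w_{k+1}=w_k^2$ for $k\ge1$. Then $w_{L-1}<N\le w_L$.

For $0\le k<L$, a *pair of rank $k$* is a pair $(i,j)$ of multiples of $w_k$ with
$$0\le i<N\qquad\text{and}\qquad i<j\le i+w_{k+1}.$$
There are $\lceil N/w_k\rceil\cdot w_{k+1}/w_k\le2N$ such pairs.

Let $X$ consist of all vertices $v$ such that $v\in Z_i$ and $\tau<d(v,Z_j)\le2\tau$ for a pair $(i,j)$ of some rank. The vertices of each $Z_i$ are covered by two geodesics. By Lemma 2, each pair contributes at most $4F$ vertices. Thus $|X|\le8FNL$.

*Claim. Let $0\le k<L$, and let $i<j\le i+w_{k+1}$ be nonnegative multiples of $w_k$. If $v\in Z_i$ is far from $Z_j$, then $d(v,X)\le k\tau$.*

We use induction on $k$. Note that $i<N$, since $Z_i\ne Z_j$. Let $j'$ be the least multiple of $w_k$ in $(i,j]$ such that $v$ is far from $Z_{j'}$. If $d(v,Z_{j'})\le2\tau$, then $v\in X$.

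Otherwise, choose $v'\in Z_{j'-w_k}$ with $d(v,v')\le\tau$. Then $v'$ is far from $Z_{j'}$. For $k=0$, this contradicts Lemma 4(2). For $k\ge1$, the induction hypothesis applies to $v'$ and the indices $j'-w_k$ and $j'$. It gives $d(v',X)\le(k-1)\tau$, which proves the claim.

Now let $u_0\in Z_{i_0}$. For $k=0,\dots,L-1$, let $i_{k+1}$ be the least multiple of $w_{k+1}$ greater than $i_k$. Given $u_k\in Z_{i_k}$, the claim shows that either $d(u_k,X)\le k\tau$, or there is $u_{k+1}\in Z_{i_{k+1}}$ with $d(u_k,u_{k+1})\le\tau$.

If the first alternative ever occurs, then $d(u_0,X)\le2\tau L$. If it never does, then $u_L\in Z_N$, because $i_L\ge w_L\ge N$. In that case $d(u_0,Z_N)\le\tau L$. ∎

We measure areas through a projection to the plane. Let $f,g$ be integer-valued functions on the vertices, each changing by at most $1$ along an edge. An edge $uv$ *counts* for a point $(t,h)\in\mathbb Z^2$ if, with its ends suitably ordered,
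$$f(u)=t,\qquad f(v)=t+1,\qquad g(u)>h .$$
A closed walk *surrounds* $(t,h)$ if it traverses counting edges an odd number of times. If a sum of closed walks surrounds a point, then so does one of the summands.

**Lemma 6.** *Let $N\ge2$, let $L$ be as in Lemma 5, and put $\rho=2\tau(L+1)$. Let $H$ be a set of $K$ integers. An even or odd bigon of size at most $N$ surrounds at most*
$$8FNL(2\rho+1)^2+K(\ell+2\rho)$$
*points $(t,h)$ with $h\in H$.*

*Proof.* A closed walk traverses the edges between the levels $f=t$ and $f=t+1$ an even number of times. If it surrounds $(t,h)$, then some of these edges count and some do not. So it has vertices $u,u'$ with
$$f(u)=f(u')=t\qquad\text{and}\qquad g(u')\le h<g(u).$$
All vertices of a cell are within distance $\tau+1\le2\tau$ of each other. Hence, if a cell through $v$ surrounds $(t,h)$, then
$$|f(v)-t|\le2\tau\qquad\text{and}\qquad|g(v)-h|\le2\tau. \tag{4}$$

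An even bigon is a sum of at most $N$ cells. By (4), it surrounds at most $N(4\tau+1)^2$ points, which is within the stated bound.

Let an odd bigon $Z$ surround $(t,h)$, and apply Lemmas 4 and 5. Either $Z_N$ surrounds $(t,h)$, or a cell through a vertex of some $Z_j$ does. Therefore one of the following holds.

- Some $v\in X$ has $|f(v)-t|\le\rho$ and $|g(v)-h|\le\rho$. This leaves at most $8FNL(2\rho+1)^2$ points.
- Some $v\in Z_N$ has $|f(v)-t|\le\rho$. The values of $f$ on $Z_N$ form a set of at most $\ell$ consecutive integers, so this leaves at most $K(\ell+2\rho)$ points with $h\in H$. ∎

An *excursion* from a geodesic $P$ is a geodesic of length at least $2$ whose two ends are near $P$ and whose other vertices are all far from $P$.

**Lemma 7.** *There is an absolute constant $c_0$ such that every excursion has length at most*
$$n_0=\max\{8\tau\ell,\ 2^{2^{c_0\tau}}\}.$$

*Proof.* Let $Q=[x,y]$ be an excursion from $P$, of length $n>2^{2^{c_0\tau}}$. Its ends are at distance exactly $\tau$ from $P$. Let $x',y'$ be nearest vertices of $P$ to $x,y$, and let $P'$ be the part of $P$ between them. Let $Z$ be the closed walk formed by $Q$, a geodesic $[y,y']$, the path $P'$, and a geodesic $[x',x]$.

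Move the last vertex of $Q$ along $[y,y']$ and then its first vertex along $[x,x']$, one edge at a time. Choose a geodesic at each stage, and finish with $P'$. This writes $Z$ as a sum of $2\tau$ even or odd bigons, each of size at most $N=n+2\tau\le2n$.

Take
$$f=d(x,\cdot),\qquad g=d(\cdot,P),\qquad K=\Big\lfloor\frac{\log n}{14}\Big\rfloor,\qquad H=\{\tau,\dots,\tau+K-1\}.$$
For $c_0$ large enough, $K>\tau$. By Lemma 2, at most $2^{7(\tau+K)}\le n/128$ inner vertices of $Q$ have $g\le\tau+K$. Thus $g(Q(t))>\tau+K$ for at least $n/2$ values of $t$.

For each such $t$ and each $h\in H$, the walk $Z$ surrounds $(t,h)$. Indeed, $Q(t)Q(t+1)$ is the only edge of $Q$ that counts for this point, and $g\le\tau\le h$ on the rest of $Z$. So $Z$ surrounds at least $Kn/2$ points with $h\in H$.

Applying Lemma 6 to the $2\tau$ bigons and dividing by $K$, we obtain
$$\frac n2\le2\tau\ell+4\tau\rho+\frac{32\,\tau FL(2\rho+1)^2}{K}\,n .$$
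Here $L=O(\log\log n)$ and $\rho=O(\tau\log\log n)$. The last two terms are therefore
$$O\!\left(\tau^3\,2^{14\tau}\,\frac{(\log\log n)^3}{\log n}\right)n=O\!\left(\frac{\tau^3\,2^{14\tau}}{\sqrt{\log n}}\right)n .$$
Since $\log n>2^{c_0\tau}$, this is at most $n/4$ when $c_0$ is a sufficiently large absolute constant. Hence $n\le8\tau\ell$. ∎

Combining Lemmas 2, 3 and 7 gives our main result.

**Theorem 3.** *There is an absolute constant $c$ such that every graph $G$ satisfies*
$$\max\Big\{\frac{\tau(G)}2,\ \frac{\ell(G)}4-1\Big\}\ \le\ hb(G)\ \le\ 2^{c\tau}\,\ell(G)^2+2^{2^{c\tau}},$$
*where $\tau=\max\{1,\tau(G)\}$.*

*Proof.* The lower bound was recalled in Section 2. For the upper bound, we may assume that $\tau$ and $\ell(G)$ are finite. Let $P,Q$ be geodesics with the same first vertex and adjacent last vertices. Both ends of $P$ are near $Q$. So the vertices of $P$ that are far from $Q$ are the inner vertices of excursions from $Q$.

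The first inner vertex of each of these excursions is at distance $\tau+1\le2\tau$ from $Q$. By Lemma 2, there are at most $F$ of them. By Lemma 7, $\varphi(P,Q)\le Fn_0$. Lemma 3 now yields $hb(G)=O(\tau^3F^2n_0^2)$, which has the required form. ∎

Theorem 1 follows, with a larger constant $c$, by taking $\tau(G)\le k$ and $\ell(G)\le k$. As no finiteness was used, the result also applies to Cayley graphs.

**Corollary 2.** *A class of graphs has bounded hyperbolicity if and only if it has bounded interval thinness and its isometric odd cycles have bounded length.*

**Corollary 3.** *A finitely generated group is hyperbolic if and only if, for some finite generating set, its Cayley graph has bounded interval thinness and no arbitrarily long isometric odd cycles.*

## 5 Graphs with a bow metric are hyperbolic

Let $\lambda,\mu$ be nonnegative integers. A graph has a *$(\lambda,\mu)$-bow metric* if, whenever $v\in I(u,w)$, $w\in I(v,x)$ and $d(v,w)>\lambda$, we have
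$$d(u,x)\ge d(u,v)+d(v,w)+d(w,x)-\mu .$$
In words, two geodesics that overlap in more than $\lambda$ edges combine into a walk that is shortest up to an error $\mu$. Every hyperbolic graph has such a metric [9]. We prove the converse by verifying the criterion of Lemma 1.

Fix a graph with a $(\lambda,\mu)$-bow metric. Put $k=\lambda+1$, and define the *excess*
$$e(u,v,x)=d(u,v)+d(v,x)-d(u,x).$$

**Lemma 8.** *Let $R=[v,q]$ be a geodesic, and let $u,x$ be vertices.*

1. *If $|R|\ge k\big(e(u,v,q)+e(v,q,x)+1\big)$, then $e(u,q,x)\le e(v,q,x)+\mu$.*
2. *Every vertex $w$ of $R$ with $d(v,w)\ge k(2d(u,v)+1)$ satisfies $e(u,w,q)\le\mu$.*

*Proof.* The functions $t\mapsto e(u,R(t),q)$ and $t\mapsto e(R(t),q,x)$ are nonincreasing and take nonnegative integer values. Let $s$ be the sum of their values at $t=0$.

Under the hypothesis of (1), both functions are constant on one of the first $s+1$ consecutive subpaths of $R$ of length $k$. Let this subpath run from $a$ to $b$. Then $a\in I(u,b)$ and $b\in I(a,x)$, so the bow inequality gives $e(u,a,x)\le\mu$. Hence
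$$e(u,q,x)\le e(u,a,x)+e(a,q,x)\le\mu+e(v,q,x).$$

For (2), use the same argument with $x=q$. Now $s=e(u,v,q)\le2d(u,v)$, and we obtain a vertex $a$ before $w$ with $e(u,a,q)\le\mu$. The assertion follows by monotonicity. ∎

**Lemma 9.** *If $P=[u,x]$ is a geodesic and $e(u,q,x)\le\mu$, then $d(q,P)<54k^3(\mu+1)$.*

*Proof.* Let $p$ be a vertex of $P$ nearest to $q$, and suppose that $D=d(p,q)\ge54k^3(\mu+1)$.

Let $v_0$ be the vertex of $P$ at distance $k(2D+1)$ from $p$ in the direction of $u$, or $u$ itself if it comes first. Lemma 8(2) gives $e(u,v_0,q)\le\mu$. Therefore
$$e(v_0,q,x)=e(u,v_0,q)+e(u,q,x)\le2\mu .$$

Put $\varepsilon=\lfloor D/(4k)\rfloor\ge D/(8k)$. Since $d(v_0,p)\le3kD$, there are vertices $v_0,v_1,\dots,v_m=p$ of $P$ with $d(v_i,v_{i+1})\le\varepsilon$ and $m\le24k^2$. We show by induction that $e(v_i,q,x)\le(i+2)\mu$. If this holds for some $i<m$, then
$$k\big(e(v_{i+1},v_i,q)+e(v_i,q,x)+1\big)\le k\big(2\varepsilon+26k^2\mu+1\big)\le D\le d(v_i,q).$$
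So Lemma 8(1), applied to a geodesic $[v_i,q]$, gives the inequality for $i+1$.

Thus $e(p,q,x)\le26k^2\mu$. By symmetry, $e(u,q,p)\le26k^2\mu$. But these two excesses add up to $2D+e(u,q,x)\ge2D$, a contradiction. ∎

**Theorem 4.** *Every graph with a $(\lambda,\mu)$-bow metric satisfies*
$$hb(G)=O\big((\lambda+1)^4(\mu+1)\big).$$

*Proof.* Let $P=[x,y]$ and $Q=[x,z]$, and let $p\in P$ satisfy $d(p,y)>3k\,d(y,z)$. If $y=z$, then $e(z,p,x)=0$. Otherwise $d(p,y)\ge k(2d(y,z)+1)$, and Lemma 8(2), applied to the reverse of $P$, gives $e(z,p,x)\le\mu$.

In both cases, Lemma 9 gives $d(p,Q)<54k^3(\mu+1)$. Apply Lemma 1 with $\Lambda=3k$ and $r=54k^3(\mu+1)$. ∎

**Corollary 4.** *A class of graphs has bounded hyperbolicity if and only if there are $\lambda,\mu$ such that all its members have a $(\lambda,\mu)$-bow metric.*
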